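\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\G{\mathbb G}
\def\UBB{\mathbb U}
\def\cZ{\mathcal Z}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\rQ{\mathrm Q}
\def\rR{\mathrm R}
\def\bs{\mathbf s}
\def\ba{\mathbf a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\title{A sharp minimax formula for the distance\\ on step-two groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Li and Zhang expressed the squared Carnot--Carath\'eodory distance $d^2$ on any step-two group as a minimax over $k$ auxiliary vectors. Their formula is valid once $k$ exceeds a threshold obtained by compactness. We prove that, for every $k$, their minimax is exactly a Lipschitz envelope of $d^2$ in the vertical variable. We then bound the vertical Lipschitz constant of $d^2$ in terms of the rank $q$ and the corank $m$. The bound is attained on every free step-two group and is optimal for every even corank. This determines the exact threshold on all free groups. It also yields a new formula for $d^2$ on every step-two group, which involves only elementary functions and $\lfloor(\min\{q,m\}-1)/2\rfloor$ auxiliary vectors. Bounds for cut times and a formula for the Riemannian distance follow.

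\medskip

{\bf Significance.}
The distance on a step-two group is the value of a nonconvex variational problem in infinite dimension. We determine how many Fourier coefficients of the control must be kept so that the rest of the problem can be replaced by a concave maximization. Fewer than $\min\{q,m\}/2$ always suffice, and on free groups no other choice of coefficients does better than ours.

\section*{Introduction}

The Gaveau--Brockett problem \cite{G77,B82} asks for the Carnot--Carath\'eodory distance $d(g)$ from the identity to a point $g=(x,t)$ of a step-two Carnot group. Li \cite{Li} found a formula for $d^2$ as the supremum of a concave function. It holds on a large class, the GM-groups, which includes the groups of corank at most two \cite{LZ21} but not the free group $N_{3,2}$ on three generators. For the latter, see \cite{My02,MM17,Li,LZ21}.

For arbitrary step-two groups, Li and Zhang \cite{LZ} derived from the heat kernel an increasing sequence of minimax expressions $\Phi_0\le\Phi_1\le\cdots\le d^2$, where $\Phi_k$ involves $k$ auxiliary vectors and quotients of Bessel functions. Their main theorem, given with an outline of proof, states that $\Phi_k=d^2$ for $k$ large. The threshold is expressed through the gradient of the unknown function $d^2$, and its finiteness comes from the local Lipschitz regularity of $d^2$ \cite{R13}. Thus one cannot tell in advance which $\Phi_k$ to use. The closest later work that we know is due to Le Donne, Nalon, Nicolussi Golo and Ryoo \cite[Lemma 3.1]{LNNR}. They perturb a control by Fourier modes of frequency up to $m^2+2m$, and their lemma implies that $d^2$ is globally Lipschitz in $t$. Tracking their constants gives a bound which is quadratic in the corank $m$.

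In this paper we obtain the sharp form of the theorem of Li and Zhang. We identify each $\Phi_k$, show that the threshold is governed exactly by the vertical Lipschitz constant of $d^2$, and find the best bound for this constant in each rank and in each even corank. We also replace $\Phi_k$ by an elementary expression which, on free groups of large rank, needs about $\pi$ times fewer variables. The heat kernel is not used, and no proof relies on \cite{LZ}. The tools are the minimax theorem, the spectrum of the integration operator, and a degree argument.

\section{Preliminaries}

We keep the notation of \cite{LZ}. Let $\UBB=\{U^{(1)},\dots,U^{(m)}\}$ be linearly independent real skew-symmetric $q\times q$ matrices, and put $\langle\UBB x,x'\rangle:=(\langle U^{(j)}x,x'\rangle)_{j\le m}$. The associated step-two group, of rank $q$ and corank $m$, is $\G=\R^q\times\R^m$ with the product
\[
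(x,t)\cdot(x',t')=\big(x+x',\,t+t'+\tfrac12\langle\UBB x,x'\rangle\big).
\]
The free group $N_{q,2}$ is the case $\langle\UBB x,x'\rangle=(x_ax'_b-x_bx'_a)_{a<b}$. Set $\widetilde U(\tau):=\sum_j\tau_jU^{(j)}$ and $U(\tau):=i\widetilde U(\tau)$. The operator norm $\|U(\tau)\|$ is a norm on $\R^m$, with dual norm
\[
|t|_*:=\max\{t\cdot\tau;\ \|U(\tau)\|\le1\}.
\]

\medskip\noindent{\it Controls.}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(0,1)$, and $\cI f(s):=\int_0^sf$. Let $\cA_x$ be the set of $u\in L^2((0,1);\R^q)$ with $\int_0^1u=x$. Then
\begin{equation}\label{dist}
d(x,t)^2=\min\{\|u\|^2;\ u\in\cA_x,\ T(u)=t\},\qquad T(u):=\frac12\int_0^1\langle\UBB\,\cI u,u\rangle\,ds,
\end{equation}
see \cite[Chapter 13]{ABB20}. Since $\cI$ is compact, $T$ is weakly sequentially continuous. Hence $\|u\|^2+F(T(u))$ attains its minimum on $\cA_x$ for every continuous $F\ge0$. An integration by parts gives, for $v\in\cA_0$,
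\begin{equation}\label{expand}
T(u+v)=T(u)+\Lambda_uv+T(v),\qquad \Lambda_uv:=\int_0^1\langle\UBB\,\cI u,v\rangle=-\int_0^1\langle\UBB u,\cI v\rangle .
\end{equation}
Consequently, for $\theta\in\R^m$,
\begin{equation}\label{normal}
(u,v)=2\theta\cdot\Lambda_uv\ \text{ for all }v\in\cA_0
\quad\Longleftrightarrow\quad
u(s)=e^{2s\widetilde U(\theta)}\zeta\ \text{ for some }\zeta\in\R^q,
\end{equation}
because both sides say that $u-2\widetilde U(\theta)\cI u$ is constant. Such a $u$ is the control of the normal geodesic with initial covector $(\zeta,2\theta)$.

\medskip\noindent{\it The integration operator.}
For $k\in\N=\{0,1,\dots\}$, let $\cH_k$ be the space of real functions in $L^2(0,1)$ orthogonal to all polynomials of degree $\le k$. A superscript $\C$ denotes complexification. On $\cH_0$ define $Kf:=2(\cI f-\int_0^1\cI f)$. This operator is compact and skew-symmetric, so $H:=iK$ is self-adjoint on $\cH_0^\C$. With $e_j(s):=e^{2\pi ijs}$, we have
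\begin{equation}\label{H}
He_j=\frac{e_j}{\pi j}\quad(j\ne0),\qquad (H\bar f,\bar f)=-(Hf,f).
\end{equation}
For $v\in\cA_0=\R^q\otimes\cH_0$ put
\begin{equation}\label{B}
\cB_\tau(v):=\|v\|^2-4\tau\cdot T(v)=\|v\|^2+\big((U(\tau)\otimes H)v,v\big).
\end{equation}

\medskip\noindent{\it The formula of Li and Zhang.}
Let $\cZ_{k,l}$ be the $l$-th positive zero of the Bessel function $J_{k+1/2}$. Thus $\cZ_{0,l}=l\pi$, and $\cZ_{1,l}\in(l\pi,(l+\frac12)\pi)$ is the $l$-th positive root of $\tan z=z$. Moreover $\cZ_{k,1}>k$, and $\cZ_{k,1}/k\to1$ as $k\to\infty$ \cite[Chapter XV]{W44}.\footnote{We do not use the lower bound $\cZ_{k,l}\ge(\frac{k-1}2+l)\pi$ displayed in \cite{LZ}. It fails for large $k$; for instance, $\cZ_{5,1}<3\pi$.} Let $\rQ_k(z):=z^{-k-1/2}I_{k+1/2}(z)$, where $I_\nu$ is the modified Bessel function, and $\rR_k(z):=z^2\rQ_{k+1}(z)/\rQ_k(z)$. Both functions are even. For $\bs=(\bs_1,\dots,\bs_k)\in(\R^q)^k$ and $\bs_0:=x/\sqrt2$, the functions of \cite{LZ} are
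\begin{gather*}
\phi_k(g;\bs,\tau):=\sum_{j=0}^k2(2j+1)|\bs_j|^2+2\big\langle\rR_k(\widetilde U(\tau))\bs_k,\bs_k\big\rangle+4\tau\cdot\Big(t+\sum_{j=1}^k\langle\UBB\bs_{j-1},\bs_j\rangle\Big),\\
\Phi_k(g):=\inf_{\bs}\ \sup_{\|U(\tau)\|<\cZ_{k,1}}\phi_k(g;\bs,\tau).
\end{gather*}
Theorem 2.4 of \cite{LZ} asserts that $k_*(\G):=\inf\{k;\ \Phi_k=d^2\text{ on }\G\}$ is finite.

\section{Main results and proofs}

\subsection{A guiding example and the main theorems}

On the Heisenberg group, $d(x,t)^2=\sup_{|\tau|<\pi}(|x|^2\tau\cot\tau+4t\tau)$. Here the number $\pi$ plays three roles. It is the radius of the set over which one maximizes. It is a quarter of the largest slope of $d^2$ in $t$, since $d(0,t)^2=4\pi|t|$. It is also $1/\|H\|$. We shall see that the relations between these three quantities govern the problem on every step-two group.

We begin with the new formula. For $k\in\N$ and $\ba=(a_1,\dots,a_k)\in(\R^q)^k$, set
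\begin{gather*}
F_k(z):=z\cot z+\sum_{j=1}^k\frac{2z^2}{\pi^2j^2-z^2}=1-\sum_{j>k}\frac{2z^2}{\pi^2j^2-z^2},\\
\psi_k(g;\ba,\tau):=\langle F_k(U(\tau))x,x\rangle+4t\cdot\tau+\sum_{j=1}^k\Big(|a_j|^2-\frac{|U(\tau)(a_j-\sqrt2\,x)|^2}{\pi^2j^2}\Big).
\end{gather*}

\begin{theo}\label{T1}
Let $\G$ be any step-two group and let $k\ge\lfloor(\min\{q,m\}-1)/2\rfloor$. Then
\[
d(g)^2=\min_{\ba\in(\R^q)^k}\ \sup_{\|U(\tau)\|<(k+1)\pi}\psi_k(g;\ba,\tau)\qquad\text{for all }g\in\G .
\]
\end{theo}

The function $\psi_k$ is quadratic in $\ba$ and concave in $\tau$. For $m\le2$ one may take $k=0$, which recovers the GM property in corank at most two \cite{LZ21}. If $q\le4$ or $m\le4$, one auxiliary vector suffices.

Theorem \ref{T1} rests on a sharp estimate. Let $\rho(\G)$ be the least constant $\rho$ such that
\begin{equation}\label{rho}
|d(x,t)^2-d(x,t')^2|\le4\rho\,|t-t'|_*\qquad\text{for all }x,t,t'.
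\end{equation}
Define an increasing sequence $(\varrho_q)_{q\ge2}$ by
\[
\varrho_{2n}:=\cZ_{0,n}=n\pi,\qquad \varrho_{2n+1}:=\cZ_{1,n}.
\]

\begin{theo}\label{T2}
{\rm(a)} On every step-two group, $\rho(\G)\le\min\{\varrho_q,\ \lceil m/2\rceil\pi\}$.

{\rm(b)} For every $q\ge2$, $\rho(N_{q,2})=\varrho_q$.

{\rm(c)} For every even $m$, the supremum of $\rho(\G)$ over the groups of corank $m$ equals $m\pi/2$.
\end{theo}

To connect the two theorems, we place $\phi_k$ and $\psi_k$ in one family. Consider the Lagrangian of \eqref{dist},
\[
L(g;u,\tau):=\|u\|^2+4\tau\cdot(t-T(u)).
\]
Let $W\subset\cH_0$ be a finite-dimensional subspace and $W^\perp$ its orthogonal complement in $\cH_0$. Let $H_W$ be the compression of $H$ to $(W^\perp)^\C$, and put $r(W):=1/\|H_W\|$. By \eqref{H} and the Courant--Fischer principle,
\begin{equation}\label{CF}
r(W)\le(\dim W+1)\pi .
\end{equation}
For $w\in\R^q\otimes W$, define
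\[
\phi_W(g;w,\tau):=\inf_{v\in\R^q\otimes W^\perp}L(g;x+w+v,\tau),\qquad
\Phi_W(g):=\inf_w\sup_{\|U(\tau)\|<r(W)}\phi_W(g;w,\tau).
\]
Thus $\Phi_W$ is a minimax with $\dim W$ auxiliary vectors. Proposition \ref{P1} below shows that Legendre polynomials give $\phi_k$ and cosines give $\psi_k$.

\begin{theo}\label{T3}
For every $W$, the infimum defining $\Phi_W$ is attained, and
\begin{equation}\label{env}
\Phi_W(x,t)=\min_{t'\in\R^m}\big\{d(x,t')^2+4r(W)\,|t-t'|_*\big\}.
\end{equation}
Hence $\Phi_W=d^2$ on $\G$ if and only if $r(W)\ge\rho(\G)$. If $r(W)<\rho(\G)$, then
\begin{equation}\label{err}
\frac{r(W)}{\rho(\G)}\big(d(g)^2-|x|^2\big)\le\Phi_W(g)-|x|^2\le d(g)^2-|x|^2 .
\end{equation}
\end{theo}

The right side of \eqref{env} is known in variational analysis as a Pasch--Hausdorff envelope. We now get the exact threshold in the theorem of Li and Zhang, and the optimality of Theorem \ref{T1}.

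\begin{cor}\label{C1}
{\rm(a)} On every step-two group, $k_*(\G)=\min\{k;\ \cZ_{k,1}\ge\rho(\G)\}$. In particular, $\Phi_k=d^2$ whenever $k\ge\pi\lceil\min\{q,m\}/2\rceil$. On free groups,
\[
k_*(N_{q,2})=\min\{k;\ \cZ_{k,1}\ge\varrho_q\}\sim\pi q/2\qquad(q\to\infty).
\]

{\rm(b)} On $N_{q,2}$, no $W$ with $\dim W<\lfloor(q-1)/2\rfloor$ satisfies $\Phi_W=d^2$. For every even $m$, there is a group of corank $m$ on which no $W$ with $\dim W<\lfloor(m-1)/2\rfloor$ satisfies $\Phi_W=d^2$.
\end{cor}

With the tabulated values of the zeros, the two formulas compare as follows on $N_{q,2}$.
\[
\begin{array}{l|ccccccc}
q&2&3&4&5&6&7&8\\ \hline
\text{vectors needed in the formula of \cite{LZ}}&0&1&3&4&6&7&8\\
\text{vectors needed in Theorem \ref{T1}}&0&1&1&2&2&3&3
\end{array}
\]

\subsection{Two expansions of the control}

Let $p_j(s):=\sqrt{2j+1}\,P_j(2s-1)$ be the orthonormal Legendre polynomials on $(0,1)$. The next lemma is classical in its matrix form (cf.\ \cite{IKF}); we include a proof.

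\begin{lem}\label{L1}
The nonzero eigenvalues of the compression of $H$ to $\cH_k^\C$ are $\pm1/\cZ_{k,l}$, $l\ge1$, and they are simple.
\end{lem}

\begin{proof}
Let $z\ne0$ be real. A nonzero $f\in\cH_k^\C$ is an eigenfunction for $1/z$ if and only if $f-2iz\,\cI f$ is a polynomial of degree $\le k$. Differentiating, we see that this means $f=c\,e^{2izs}+P$, where $P$ is a polynomial of degree $<k$. Orthogonality to $p_0,\dots,p_{k-1}$ determines $P$ from $c$, so $c\ne0$. The remaining condition is $\int_0^1e^{2izs}p_k(s)\,ds=0$. For $z>0$ this integral equals $i^ke^{iz}\sqrt{(2k+1)\pi/(2z)}\,J_{k+1/2}(z)$ \cite[\S\,3.32]{W44}, and $z<0$ follows by conjugation.
\end{proof}

\begin{prop}\label{P1}
{\rm(a)} Let $W=\spn\{p_1,\dots,p_k\}$. Then $r(W)=\cZ_{k,1}$. For $\|U(\tau)\|<r(W)$ and $w=\sum_{j=1}^k(-1)^j\sqrt{2(2j+1)}\,\bs_j\,p_j$, we have $\phi_W(g;w,\tau)=\phi_k(g;\bs,\tau)$. Hence $\Phi_W=\Phi_k$.

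{\rm(b)} Let $W=\spn\{\cos2\pi js;\ 1\le j\le k\}$. Then $r(W)=(k+1)\pi$. For $\|U(\tau)\|<r(W)$ and $w=\sqrt2\sum_{j=1}^ka_j\cos2\pi js$, we have $\phi_W(g;w,\tau)=\psi_k(g;\ba,\tau)$.
\end{prop}

\begin{proof}
Write $A:=\widetilde U(\tau)$.

(a) Lemma \ref{L1} gives $r(W)$. With $\alpha_j:=((2j+1)(2j+3))^{-1/2}$, we have $2\,\cI p_0=p_0+\alpha_0p_1$ and $2\,\cI p_j=\alpha_jp_{j+1}-\alpha_{j-1}p_{j-1}$ for $j\ge1$. So if $u=\sum_{j\ge0}(-1)^j\sqrt{2(2j+1)}\,\bs_j\,p_j$ with $\bs_0=x/\sqrt2$, then
\[
\|u\|^2=\sum_{j\ge0}2(2j+1)|\bs_j|^2,\qquad T(u)=-\sum_{j\ge1}\langle\UBB\bs_{j-1},\bs_j\rangle .
\]
Let $v$ be the part of $u$ with $j>k$. The terms of $L$ which involve $v$ are $\cB_\tau(v)+4\langle A\bs_k,\bs_{k+1}\rangle$. By \eqref{B}, $\cB_\tau$ is positive definite on $\R^q\otimes W^\perp$. Hence these terms are minimized at their critical point, where they equal half of the linear term. The critical point equations are
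\[
(2j+1)\bs_j+A\bs_{j-1}-A\bs_{j+1}=0,\qquad j>k .
\]
The matrix $\rQ_k(A)$ is invertible since $\|A\|<\cZ_{k,1}$. By the recurrence $\rQ_{j-1}=(2j+1)\rQ_j+z^2\rQ_{j+1}$ \cite[\S\,3.71]{W44}, a solution is
\[
\bs_j=(-A)^{j-k}\,\rQ_j(A)\,\rQ_k(A)^{-1}\bs_k .
\]
It decays faster than geometrically, because $\rQ_j(z)=O(1/j!)$ locally uniformly. The minimum is therefore $2\langle A\bs_k,\bs_{k+1}\rangle=2\langle\rR_k(A)\bs_k,\bs_k\rangle$, as claimed.

(b) The space $W^\perp$ is spanned by the sines of frequency $j\le k$ and by all modes of frequency $j>k$. The operator $K$ sends the former into $W$ and preserves the span of the latter. So $r(W)=(k+1)\pi$ by \eqref{H}. For $u=x+\sqrt2\sum_{j\ge1}(a_j\cos2\pi js+b_j\sin2\pi js)$, formula \eqref{expand} gives $T(u)=\sum_j(2\pi j)^{-1}\langle\UBB(a_j-\sqrt2x),b_j\rangle$. Thus
\[
L(g;u,\tau)=|x|^2+4t\cdot\tau+\sum_{j\ge1}\Big(|a_j|^2+|b_j|^2-\frac2{\pi j}\langle A(a_j-\sqrt2x),b_j\rangle\Big).
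\]
Minimizing over $b_j$ turns the $j$-th term into $|a_j|^2-(\pi j)^{-2}|A(a_j-\sqrt2x)|^2$. For $j>k$ we have $\|A\|<\pi j$, and the minimum of this expression over $a_j$ is
\[
-2\big\langle U(\tau)^2\big(\pi^2j^2-U(\tau)^2\big)^{-1}x,x\big\rangle .
\]
The minimizing coefficients are $O(1/j)$, hence square summable. Summing over $j$ gives $\psi_k$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We use the following case of the minimax theorem \cite[Theorem 2]{Fan}. If $X$ is a convex set, $Y\subset\R^m$ is compact and convex, and $F:X\times Y\to\R$ is convex in the first variable and affine in the second, then $\inf_X\max_YF=\sup_Y\inf_XF$.

Put $r:=r(W)$ and $Y:=\{\tau;\ \|U(\tau)\|\le r\}$, and fix $w$. For $\tau\in Y$, the form $\cB_\tau$ is nonnegative on $\R^q\otimes W^\perp$ by \eqref{B}. So $L(g;x+w+v,\tau)$ is convex in $v$, and
\begin{equation}\label{mm}
\sup_{\tau\in Y}\phi_W(g;w,\tau)=\inf_{u\in x+w+\R^q\otimes W^\perp}\big\{\|u\|^2+4r\,|t-T(u)|_*\big\}.
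\end{equation}
The function $\phi_W(g;w,\cdot)$ is concave and finite at $0$. Hence its supremum over $Y$ equals its supremum over the interior of $Y$. Taking the infimum over $w$, we get
\begin{equation}\label{pen}
\Phi_W(g)=\min_{u\in\cA_x}\big\{\|u\|^2+4r\,|t-T(u)|_*\big\}.
\end{equation}
The $W$-component of a minimizer in \eqref{pen} attains the infimum over $w$. Grouping the controls according to $t'=T(u)$ gives \eqref{env}.

If $r\ge\rho(\G)$, then \eqref{rho} shows that the minimum in \eqref{env} is attained at $t'=t$. Conversely, the right side of \eqref{env} is $4r$-Lipschitz in $t$ for $|\cdot|_*$, so $\Phi_W=d^2$ forces $r\ge\rho(\G)$. Finally, let $r<\rho:=\rho(\G)$. Every $u\in\cA_x$ satisfies $\|u\|\ge|x|$, so
\[
\|u\|^2-|x|^2+4r|t-T(u)|_*\ge\frac r\rho\big(\|u\|^2-|x|^2+4\rho|t-T(u)|_*\big)\ge\frac r\rho\big(d(g)^2-|x|^2\big).
\]
This gives the first inequality in \eqref{err}. The second follows from \eqref{env} with $t'=t$. \qed

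\subsection{Proof of Theorem \ref{T2}(a)}

To avoid any discussion of abnormal geodesics, we penalize the constraint. Fix $x$, $t$ and $\varepsilon>0$, and let $u$ be a minimizer for
\[
E_\varepsilon(t):=\min_{u\in\cA_x}\big\{\|u\|^2+\varepsilon^{-1}|t-T(u)|^2\big\}.
\]
Put $\theta:=(t-T(u))/(2\varepsilon)$, $A:=\widetilde U(\theta)$, $\omega:=\|U(\theta)\|$ and $\Lambda:=\Lambda_u$. We shall bound $\omega$, so we may assume $\omega>0$.

If $u$ is replaced by $u+v$ with $v\in\cA_0$, the functional increases by
\[
2(u,v)-4\theta\cdot\Lambda v+\cB_\theta(v)+\varepsilon^{-1}|\Lambda v+T(v)|^2\ \ge\ 0 .
\]
The linear part must vanish, so $u(s)=e^{2sA}\zeta$ by \eqref{normal}. Moreover,
\begin{equation}\label{second}
\cB_\theta(v)\ge0\qquad\text{whenever}\quad\Lambda v=0\quad\text{or}\quad\Lambda v+T(v)=0 .
\end{equation}
In the first case, this is seen by replacing $v$ by $\delta v$ and letting $\delta\to0$.

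Choose a unit vector $\xi\in\C^q$ with $A\xi=i\omega\xi$; it is orthogonal to $\bar\xi$. For $f\in\cH_0^\C$ put $v_f:=\sqrt2\re(f\xi)$. By \eqref{H} and \eqref{B},
\begin{equation}\label{test}
\|v_f\|=\|f\|,\qquad\cB_\theta(v_f)=\|f\|^2-\omega\,(Hf,f).
\end{equation}

\begin{lem}\label{L2}
We have $\omega\le\lceil m/2\rceil\pi$.
\end{lem}

\begin{proof}
Let $l:=\lceil m/2\rceil$ and suppose that $\omega>l\pi$. By \eqref{H} and \eqref{test}, $\cB_\theta$ is negative definite on $\{v_f;\ f\in\spn_\C(e_1,\dots,e_l)\}$. This space has real dimension $2l\ge m$. Let $\mathcal N$ be a subspace of it of dimension $m$, and consider
\[
\Theta:\mathcal N\to\R^m,\qquad\Theta(v):=\Lambda v+T(v).
\]
By \eqref{second}, $\Lambda$ is injective on $\mathcal N$ and $\Theta^{-1}(0)=\{0\}$. So $0$ is a regular value of $\Theta$ with exactly one preimage. On the other hand, for $v\in\mathcal N$,
\[
4\theta\cdot\Theta(v)=4\theta\cdot\Lambda v+\|v\|^2-\cB_\theta(v)\ge\|v\|^2-C\|v\| .
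\]
Hence $\Theta$ is proper and not surjective. This is impossible: for a proper smooth map between real vector spaces of the same dimension, the number of preimages of a regular value is constant modulo $2$.
\end{proof}

\begin{lem}\label{L3}
We have $\omega\le\varrho_q$.
\end{lem}

\begin{proof}
Let $\Pi$ be the plane spanned by $\re\xi$ and $\im\xi$, which is invariant under $A$. Write $u=u_1+u_2$, with $u_1$ valued in $\Pi$ and $u_2$ valued in $\Pi^\perp$. The real space
\[
\cE:=\{\langle u_2(\cdot),\eta\rangle;\ \eta\in\Pi^\perp\}
\]
is invariant under $d/ds$, and its elements extend to bounded analytic functions on $\R$. Write
\[
\dim\cE=2\nu+p\le q-2,\qquad p\in\{0,1\}.
\]
If $p=1$, then $d/ds$ has a real eigenvalue on $\cE$. By boundedness this eigenvalue is $0$, so $1\in\cE$. In both cases, the space $\widetilde\cE:=\{h;\ h'\in\cE\}$ has dimension $2\nu+p+1$ and contains $\cE$, $\cI\cE$ and the polynomials of degree $\le p$. Its orthogonal complement $\cF$ in complex $L^2(0,1)$ is thus a subspace of $\cH_p^\C$ of codimension $2\nu$.

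\smallskip
{\it Step 1: $\omega(Hf,f)\le\|f\|^2$ on $\cF$.}
Let $f\in\cF$. For $h\in\cE$ we have $\int h\,\cI f=-\int f\,\cI h=0$. So \eqref{expand} gives, for $c\in\C$,
\[
\Lambda v_{cf}=-\int_0^1\langle\UBB u_1,\cI v_{cf}\rangle .
\]
Both $u_1$ and $\cI v_{cf}$ take values in $\Pi$, where every skew form is a multiple of the area form. Therefore the real-linear map $c\mapsto\Lambda v_{cf}$ has rank at most one, and it vanishes at some $c$ with $|c|=1$. The claim follows from \eqref{second} and \eqref{test}.

\smallskip
{\it Step 2: halving the codimension.}
The space $\cE_1:=\cE\cap\cH_p$ has dimension at least $2\nu-1$. By \eqref{H}, the Hermitian form $(Hh,h)$ on $\cE_1^\C$ has as many positive squares as negative ones. Hence it is $\le0$ on a subspace $\cE_-$ of dimension $\nu$. For $h\in\cE_-$, both $h$ and $Hh$ lie in $\widetilde\cE^\C$, so they are orthogonal to $\cF$. It follows that $\omega(Hf,f)\le\|f\|^2$ holds on all of $\cE_-\oplus\cF$, which has codimension $\nu$ in $\cH_p^\C$. By the Courant--Fischer principle and Lemma \ref{L1},
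\[
\omega\le\cZ_{p,\nu+1}=\varrho_{2\nu+p+2}\le\varrho_q .\qedhere
\]
\end{proof}

Let $r_0:=\min\{\varrho_q,\lceil m/2\rceil\pi\}$. Using $u$ as a competitor for $E_\varepsilon(t')$, we obtain from the two lemmas
\[
E_\varepsilon(t')-E_\varepsilon(t)\le4\theta\cdot(t'-t)+\varepsilon^{-1}|t'-t|^2\le4r_0|t'-t|_*+\varepsilon^{-1}|t'-t|^2 .
\]
This holds for all $t$ and $t'$. Dividing the segment from $t$ to $t'$ into $n$ equal parts and letting $n\to\infty$, we get $|E_\varepsilon(t')-E_\varepsilon(t)|\le4r_0|t'-t|_*$.

It remains to check that $E_\varepsilon(t)\to d(x,t)^2$ as $\varepsilon\to0$. Since $E_\varepsilon(t)\le d(x,t)^2$, the minimizers $u_\varepsilon$ are bounded and $T(u_\varepsilon)\to t$. Every weak limit point is then admissible in \eqref{dist}, so $\liminf E_\varepsilon(t)\ge d(x,t)^2$. Hence $\rho(\G)\le r_0$. \qed

\subsection{Sharpness on free groups}

We prove Theorem \ref{T2}(b). For even $q$ it can be read off from Brockett's formula for the distance of vertical points \cite{B82,RS17}. The argument below treats both parities.

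Write $q=2n+p$ with $p\in\{0,1\}$. Let $x=0$ if $p=0$, and let $x$ be the last basis vector of $\R^q$ if $p=1$. For $l\le n$, let $t^l\in\R^m$ have coordinates $t^l_{2j-1,2j}=1$ for $j\le l$, and all others zero. Since $|\tau_{ab}|\le\|U(\tau)\|$, we have $|t^n-t^{n-1}|_*\le1$.

For $v\in\cA_0$ we have $T_{ab}(v)=\frac12(Kv_a,v_b)$. Put $f_j:=v_{2j-1}+iv_{2j}$ for $j\le n$. Taking real and imaginary parts shows that $T_{ab}(v)=t^l_{ab}$ for all $a<b\le2n$ if and only if
\begin{equation}\label{gram}
(Hf_j,f_{j'})=4\,\delta_{jj'}\mathbf 1_{j\le l},\qquad(Hf_j,\bar f_{j'})=0\qquad(j,j'\le n).
\end{equation}
Also, $\Lambda_xv=\int_0^1s\langle\UBB x,v\rangle\,ds$ has zero coordinates for $a<b\le2n$, and it vanishes if and only if all the $f_j$ lie in $\cH_p^\C$.

\smallskip
{\it An upper bound.}
For $j<n$, let $f_j\in\cH_p^\C$ be an eigenfunction for the eigenvalue $1/\cZ_{p,j}$ in Lemma \ref{L1}, with $\|f_j\|^2=4\cZ_{p,j}$. Let the other components of $v$ be zero. Each $\bar f_j$ is an eigenfunction for a negative eigenvalue, so \eqref{gram} holds with $l=n-1$. The control $x+\sqrt\varepsilon\,v$ then shows that
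\begin{equation}\label{up}
d(x,\varepsilon t^{n-1})^2\le|x|^2+4\varepsilon\sum_{j<n}\cZ_{p,j}.
\end{equation}

{\it A lower bound.}
Let $x+\sqrt\varepsilon\,v_\varepsilon$ be a minimizing control for $(x,\varepsilon t^n)$. Then
\[
\|v_\varepsilon\|^2=\varepsilon^{-1}\big(d(x,\varepsilon t^n)^2-|x|^2\big),\qquad
\Lambda_xv_\varepsilon=\sqrt\varepsilon\,\big(t^n-T(v_\varepsilon)\big).
\]
Since $d(x,0)=|x|$, Theorem \ref{T2}(a) shows that $v_\varepsilon$ is bounded. Let $v$ be a weak limit along a sequence $\varepsilon\to0$. Then $\Lambda_xv=0$, so $f_j\in\cH_p^\C$, and \eqref{gram} holds with $l=n$.

A unitary change of the family $(f_j)$ preserves $\sum\|f_j\|^2$ and the relations $(Hf_j,f_{j'})=4\delta_{jj'}$. So we may assume that the $f_j$ are orthogonal, with nondecreasing norms. On the span of $f_1,\dots,f_j$ we then have $(Hf,f)\ge4\|f\|^2/\|f_j\|^2$. By the Courant--Fischer principle and Lemma \ref{L1}, $\|f_j\|^2\ge4\cZ_{p,j}$. Hence, along our sequence,
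\[
d(x,\varepsilon t^n)^2\ge|x|^2+4\varepsilon\sum_{j\le n}\cZ_{p,j}-o(\varepsilon).
\]
Subtracting \eqref{up} gives $\rho(N_{q,2})\ge\cZ_{p,n}=\varrho_q$. The reverse inequality is Theorem \ref{T2}(a). \qed

\subsection{Sharpness in even corank}

We prove Theorem \ref{T2}(c). Let $m=2l+2$ and $\delta>0$. We build a group in which a small loop, added to a fixed geodesic, is forced to avoid the first $l$ frequencies.

The functions $e^{2is/a}$, $a=1,2,\dots$, span a dense subspace of complex $L^2(0,1)$. Indeed, the Fourier transform of a function orthogonal to all of them is entire, and its zeros accumulate at $0$. So there are $N\ge1$ and complex linear forms $c_j(z)=\sum_{a\le N}c_{ja}z_a$ on $\C^N$ such that
\[
h_j(s):=\sum_{a\le N}c_{ja}e^{2is/a}\quad\text{satisfies}\quad\|h_j-e_j\|\le\delta\qquad(1\le j\le l).
\]
For $\delta$ small, the $h_j$, and hence the $c_j$, are linearly independent. On $\R^q=\C^N\times\C$, with points $(z,y)$ and $(z',y')$, consider the skew forms
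\[
\sum_{a\le N}a^{-1}\im(\bar z_az'_a),\qquad\im(\bar yy'),
\]
together with the real and imaginary parts of
\[
\overline{c_j(z)}\,y'-\overline{c_j(z')}\,y\qquad(1\le j\le l).
\]
These $m$ forms are linearly independent. Taken in this order, they define a step-two group $\G$ of corank $m$. Write $\rho:=\rho(\G)$, which is finite by part (a).

Let $\theta$ and $\sigma$ be the first and second basis vectors of $\R^m$. Then $\widetilde U(\theta)$ multiplies $z_a$ by $i/a$ and annihilates $y$. Compressing $U(\tau)$ to the $y$-plane gives $|\tau_2|\le\|U(\tau)\|$, so $|\sigma|_*\le1$. Let $(x,t)$ be the endpoint of the control
\[
u_0(s):=\big((e^{2is/a})_{a\le N},\,0\big),
\]
which satisfies \eqref{normal} with this $\theta$. Suppose that $v=(\tilde v,f)\in\cA_0$ and $\theta\cdot T(u_0+v)=\theta\cdot t$. By \eqref{expand}, \eqref{normal} and \eqref{B},
\begin{equation}\label{rigid}
\|u_0+v\|^2-\|u_0\|^2=\cB_\theta(v)\ge(1-\pi^{-1})\|\tilde v\|^2+\|f\|^2 .
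\end{equation}
In particular $d(x,t)=\|u_0\|$.

Let $u_0+\sqrt\varepsilon\,(\tilde v_\varepsilon,f_\varepsilon)$ be a minimizing control for $(x,t+\varepsilon\sigma)$. By \eqref{rigid} and \eqref{rho},
\[
(1-\pi^{-1})\|\tilde v_\varepsilon\|^2+\|f_\varepsilon\|^2\le4\rho .
\]
By \eqref{expand}, the second vertical constraint reads $(Hf_\varepsilon,f_\varepsilon)=4$, and the last $2l$ constraints give $(\cI f_\varepsilon,h_j)=O(\sqrt\varepsilon)$. So a weak limit point $f\in\cH_0^\C$ of $f_\varepsilon$ satisfies
\[
\|f\|^2\le4\rho,\qquad(Hf,f)=4,\qquad(\cI f,h_j)=0\quad(1\le j\le l).
\]
For $1\le j\le l$ it follows that $|(f,e_j)|=2\pi j\,|(\cI f,e_j-h_j)|\le2\pi j\delta\|f\|$. Hence
\[
4=\sum_{j\ne0}\frac{|(f,e_j)|^2}{\pi j}\le4\rho\Big(\frac1{(l+1)\pi}+2\pi l(l+1)\delta^2\Big).
\]
As $\delta\to0$, this lower bound for $\rho$ tends to $(l+1)\pi=m\pi/2$. The matching upper bound is part (a). \qed

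\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

Since $\varrho_q\le\lceil q/2\rceil\pi$, Theorem \ref{T2}(a) gives
\[
\rho(\G)\le\pi\lceil\min\{q,m\}/2\rceil=\pi\big(\lfloor(\min\{q,m\}-1)/2\rfloor+1\big).
\]
So Theorem \ref{T1} follows from Theorem \ref{T3} and Proposition \ref{P1}(b).

Corollary \ref{C1}(a) follows from Theorem \ref{T3}, Proposition \ref{P1}(a), Theorem \ref{T2} and the properties of $\cZ_{k,1}$ recalled in Section 1. For (b), if $\dim W<\lfloor(q-1)/2\rfloor$, then \eqref{CF} gives $r(W)\le(\lceil q/2\rceil-1)\pi<\varrho_q$, and Theorems \ref{T2}(b) and \ref{T3} apply. For even $m$, argue in the same way on a group of corank $m$ with $\rho(\G)>(m/2-1)\pi$, which exists by Theorem \ref{T2}(c). \qed

\subsection{Shortest geodesics and cut times}

Shortest geodesics in step two are known to be normal \cite{ABB20}, with covectors satisfying a non-explicit bound (cf.\ \cite[Lemma 4.4]{DLZ}). We can now make the bound explicit.

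\begin{cor}\label{C2}
{\rm(a)} Every minimizing control in \eqref{dist} has the form $e^{2s\widetilde U(\theta)}\zeta$ with
\[
\|U(\theta)\|\le\rho(\G)\le\min\{\varrho_q,\lceil m/2\rceil\pi\}.
\]

{\rm(b)} Suppose that the control of a normal geodesic contains the frequency $e^{2i\omega s}$, $\omega>0$, with a nonzero coefficient. Then its cut time is at most $\rho(\G)/\omega$.

{\rm(c)} If $\cZ_{k,1}>\rho(\G)$, then for every $g$ the minimax defining $\Phi_k(g)$ is attained at some $(\bs,\theta)$ with $\|U(\theta)\|<\cZ_{k,1}$. So Algorithm 2.1 of \cite{LZ} stops at level $k$ at the latest.
\end{cor}

\begin{proof}
(a) Let $u$ be minimizing and $v\in\cA_0$. For $\delta\in\R$, \eqref{expand} and \eqref{rho} give
\[
\|u+\delta v\|^2\ge\|u\|^2-4\rho(\G)\,|\delta\Lambda_uv+\delta^2T(v)|_* .
\]
Letting $\delta\to0$, we get $|(u,v)|\le2\rho(\G)|\Lambda_uv|_*$. By the Hahn--Banach theorem, there is $\theta$ with $\|U(\theta)\|\le\rho(\G)$ and $(u,v)=2\theta\cdot\Lambda_uv$ for all $v\in\cA_0$. Now use \eqref{normal}.

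(b) If the geodesic is shortest on $[0,S]$, rescale it to $[0,1]$ and apply (a). Then $S\omega$ is an eigenvalue of $U(\theta)$, so $S\omega\le\rho(\G)$.

(c) Take $W$ as in Proposition \ref{P1}(a). Let $u$ and $\theta$ be as in (a), and let $w$ be the $W$-component of $u$. For all $\tau$ we have $\phi_W(g;w,\tau)\le L(g;u,\tau)=d(g)^2$. Equality holds at $\tau=\theta$, because $u$ is a critical point of $L(g;\cdot,\theta)$, which is convex on $u+\R^q\otimes W^\perp$. Since $\Phi_k(g)=d(g)^2$, the claim follows.
\end{proof}

On $N_{4,2}$, part (b) bounds the cut time of every non-rectilinear geodesic by $2\pi/\omega$. Montanari and Morbidelli \cite{MM25} obtained upper estimates there for rationally dependent frequencies.

\section{The Riemannian distance}

Let $d_R$ be the distance of the left-invariant Riemannian metric for which the coordinate vectors of $\R^q\times\R^m$ are orthonormal at the identity. The same number of auxiliary vectors suffices for it.

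\begin{theo}\label{T4}
Let $k\ge\lfloor(\min\{q,m\}-1)/2\rfloor$. Then, for all $g\in\G$,
\[
d_R(g)^2=\min_{\ba\in(\R^q)^k}\ \sup_{\|U(\tau)\|<(k+1)\pi}\big\{\psi_k(g;\ba,\tau)-4|\tau|^2\big\}.
\]
Moreover, $0\le d(g)^2-d_R(g)^2\le4\max\{|\tau|^2;\ \|U(\tau)\|\le\rho(\G)\}$.
\end{theo}

\begin{proof}
A curve with horizontal control $u$ and vertical control $y(\cdot)$ has energy $\|u\|^2+\|y\|^2$ and ends at $(\int u,\,T(u)+\int y)$. It is best to take $y$ constant, so
\[
d_R(x,t)^2=\min_{y\in\R^m}\{d(x,t-y)^2+|y|^2\}.
\]
The choice $y=0$ gives $d_R\le d$. By \eqref{rho}, $d^2-d_R^2\le\max_y(4\rho(\G)|y|_*-|y|^2)$, and this is the stated bound.

Take $W$ as in Proposition \ref{P1}(b), so that $r:=r(W)\ge\rho(\G)$. By Theorem \ref{T3} and \eqref{pen},
\[
d_R(g)^2=\min_{u\in\cA_x,\ y\in\R^m}\big\{\|u\|^2+|y|^2+4r\,|t-y-T(u)|_*\big\}.
\]
Now repeat the proof of \eqref{mm} with $L(g;x+w+v,\tau)+|y|^2-4\tau\cdot y$. This function is convex in $(v,y)$, and its infimum over $(v,y)$ is $\psi_k(g;\ba,\tau)-4|\tau|^2$.
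\end{proof}

The boundedness of $d^2-d_R^2$ is a case of \cite[Theorem 1.1]{LNNR}; only the constant is new here.

\section{Related works and remaining questions}

\subsection{Origin of the methods}

The description of horizontal paths in step two by a system of quadrics, diagonalized by Fourier series, is developed in \cite{AGL}. Perturbations in a single plane, chosen by a dimension count, are used in \cite{LNNR}. The link between Legendre expansions and quotients of Bessel functions is known from the study of L\'evy's area formula \cite{BY}. The gain of one dimension in Lemma \ref{L2} parallels Yuan's result \cite{Y90} that, for two quadratic constraints, the Hessian of the Lagrangian at a global minimum can be taken with at most one negative eigenvalue.

\subsection{What is not settled}

For odd $m\ge3$, take the product of the groups in Theorem \ref{T2}(c) with the Heisenberg group. This shows that the supremum of $\rho(\G)$ in corank $m$ lies between $(m-1)\pi/2$ and $(m+1)\pi/2$. We do not know its value, so for odd corank Theorem \ref{T1} may use one vector more than necessary. The optimality in Corollary \ref{C1}(b) refers to the family $\Phi_W$, which contains the formulas of \cite{LZ}; it does not exclude formulas of another kind. Finally, like those of \cite{LZ}, our formulas are variational. They do not decide the conjecture of Rizzi and Serres \cite{RS17} on the cut locus of $N_{q,2}$ for $q\ge4$.

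\end{document}
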